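\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\ent}{H}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Small-Time Entropy of Lévy Processes\\ via the Information Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fageot, Fallah, and Horel proved that a locally symmetric and self-similar Lévy process with Blumenthal--Getoor index $\beta$ and a finite moment of positive order has differential entropy $\frac1\beta\log t+h(Y_\beta)+o(1)$ at small times $t$, where $Y_\beta$ is stable. We give a short, self-contained proof. The entropy is the mean of the information content, and the tail of the information content can be read directly from the characteristic exponent. This observation replaces both the fractional moment estimate and the continuity theorem for entropy on which the original proof rests. It also yields the upper bound of the same authors for general Lévy processes. As complements, we treat skewed limits and show that the moment condition can be replaced by finiteness of the entropy at a single time.
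\end{abstract}

\section{Introduction}\label{sec:intro}

The compressibility of a Lévy process $L=(L_t)_{t\geq0}$ can be measured by the entropy $\mathcal H_{n,m}(L)$ of its $n$ increments of duration $1/n$ in $[0,1]$, each rounded to a grid of mesh $1/m$. This measure is due to Ghourchian, Amini, and Gohari~\cite{GAG}. When the entropies involved are finite, a theorem of Rényi~\cite{Renyi} gives, for fixed $n$,
\[
\mathcal H_{n,m}(L)=n\big(\log m+h(L_{1/n})+o(1)\big),\qquad m\to\infty,
\]
where $h$ is the differential entropy. One is thus led to study $h(L_t)$ for small $t$.

The main theorem of Fageot, Fallah, and Horel~\cite[Theorem 4.3]{FFH} answers this question for locally symmetric and self-similar (LSS) processes. If such a process has Blumenthal--Getoor index $\beta$ and $\E|L_1|^p<\infty$ for some $p>0$, then
\begin{equation}\label{eq:main}
h(L_t)=\frac1\beta\log t+h(Y_\beta)+o(1),\qquad t\to0^+,
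\end{equation}
where $Y_\beta$ is the stable limit in law of $t^{-1/\beta}L_t$. The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Contributions: a Direct Route from the Exponent to the Entropy}

The densities of $t^{-1/\beta}L_t$ converge uniformly, but this does not imply \eqref{eq:main}, because a vanishing amount of mass can carry entropy if it is spread thinly enough. We therefore bound the mass of the set where the density is small.

\begin{itemize}
\item \emph{A tail bound for the information content.} If $X$ is infinitely divisible with density $f$ and characteristic exponent $\Psi_X$, and $Z$ is standard Gaussian, then
\[
\P\big(f(X)\leq\delta^2\big)\leq\sqrt{2\pi}\,\delta+\E|\Psi_X(\delta Z)|,\qquad \delta>0.
\]
This is obtained by integrating one pointwise inequality (Lemma~\ref{lem:tail}).

\item \emph{A short proof of \eqref{eq:main}.} A single estimate on the exponent of $t^{-1/\beta}L_t$ shows both that its information content converges in law and that it is uniformly integrable. Taking means gives Theorem~\ref{thm:main}. The tail bound also gives the second main result of~\cite{FFH}, an upper bound for general Lévy processes (Theorem~\ref{thm:upper}).

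\item \emph{Two extensions.} The proof carries over to non-symmetric limits, a case left open in~\cite[Section 6.2]{FFH}. A separate argument shows that an LSS process satisfies \eqref{eq:main} if and only if $h(L_s)<\infty$ for some $s>0$.
\end{itemize}

\subsection{Related Work}

\paragraph*{The Original Proof.}
The only earlier proof of \eqref{eq:main} that we know is the one in~\cite{FFH}; stable processes were treated in~\cite{GAG}. That proof obtains uniform convergence of the rescaled densities and passes to total variation by Scheffé's lemma. It then bounds a fractional moment of $t^{-1/\beta}L_t$ uniformly in $t$ and applies the continuity theorem for entropy of Ghourchian, Gohari, and Amini~\cite{GGA}. We keep the first step, which is the classical Fourier method for local limit theorems~\cite{GK}, and replace the others. The description of the scaling limit that we need is also known~\cite{FFH,FU,Ivanovs}, and we reprove it in a few lines.

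\paragraph*{Moments \& Continuity of Entropy.}
Convergence of entropy for bounded densities with a bounded moment goes back to Godavarti and Hero~\cite{GH}. Godavarti~\cite[Sections III and IV]{Godavarti} recently derived this criterion from uniform integrability of the information content, and listed exponential tails among the sufficient conditions. That principle is therefore not ours. Combining these criteria with the small-time moment bound of Grahovac~\cite[Lemma 4.1]{Grahovac} gives a variant of the original proof, which still rests on a moment estimate and a continuity theorem. Our point is that the exponent controls the information content directly, so that neither is needed. Lemma~\ref{lem:tail} merges two familiar ideas: the truncation inequality for characteristic functions~\cite[Lemma 5.1]{Kallenberg}, and the counting bound of information-spectrum theory~\cite{Han}, by which low-density points in a small set have small total mass.

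\paragraph*{Entropic Limit Theorems.}
The large-time analogues of \eqref{eq:main} are due to Barron~\cite{Barron} for Gaussian limits and to Bobkov, Chistyakov, and Götze~\cite{BCG} for stable limits. The latter authors split the density into a main part and a remainder of small mass. We use a splitting of this kind to remove the moment condition.

\subsection{Outline}

Section~\ref{sec:levy} fixes the notation and lists the textbook facts we use. Section~\ref{sec:info} proves the tail bound, and Section~\ref{sec:small} proves the two theorems. The extensions are in Section~\ref{sec:ext} and Appendix~\ref{app:moment}; nothing in the earlier sections depends on them. Section~\ref{sec:discuss} compares the two proofs.

\section{Lévy Processes and their Characteristic Exponents}\label{sec:levy}

\subsection{Notation and Standard Facts}

Logarithms are natural. The characteristic function of an infinitely divisible variable $X$ is $\Phi_X=e^{\Psi_X}$ for a unique continuous function $\Psi_X$ with $\Psi_X(0)=0$, called its \emph{exponent}. It satisfies $\Re\Psi_X\leq0$ and $\Psi_X(-\xi)=\overline{\Psi_X(\xi)}$. A variable with exponent $-\gamma|\xi|^\alpha$, $\gamma>0$, is \emph{symmetric $\alpha$-stable}.

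For a Lévy process $L$ we write $\Psi=\Psi_{L_1}$, so that $L_t$ has exponent $t\Psi$. Following~\cite{FFH}, the \emph{Blumenthal--Getoor index} of $L$ is
\[
\beta=\inf\big\{\alpha>0:\ \Psi(\xi)=o(|\xi|^\alpha)\text{ as }|\xi|\to\infty\big\}\in[0,2].
\]
Besides the basic rules for convergence in law, Sections~\ref{sec:info} and~\ref{sec:small} use three standard facts. We apply them along arbitrary sequences $t\to0^+$.
\begin{enumerate}
\item[(F1)] A limit in law of infinitely divisible variables is infinitely divisible, and the exponents converge pointwise~\cite[Lemmas 7.5--7.8]{Sato}.
\item[(F2)] If $\Phi_X$ is integrable, then $X$ has the continuous density $x\mapsto\frac1{2\pi}\int_\R e^{-ix\xi}\Phi_X(\xi)\rd\xi$~\cite[Section XV.3]{Feller}.
\item[(F3)] If uniformly integrable variables converge in law, then the limit is integrable and the means converge to its mean~\cite[Theorem 3.5]{Billingsley}.
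\end{enumerate}

\subsection{The Exponent near the Origin}

The moment hypothesis enters only through the following observation.

\begin{lemma}\label{lem:origin}
If $\E|L_1|^p<\infty$ and $0<r\leq\min\{1,p\}$, then $\Psi(\xi)=O(|\xi|^r)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
Since $|e^{iy}-1|\leq2|y|^r$ for real $y$, we have $|e^{\Psi(\xi)}-1|\leq2|\xi|^r\,\E|L_1|^r$. Moreover, $\Psi(\xi)\to0$ as $\xi\to0$, and $|z|\leq2|e^z-1|$ for small complex $z$.
\end{proof}

\section{Information Content of Infinitely Divisible Variables}\label{sec:info}

\begin{definition}
The \emph{information content} of a random variable $X$ with density $f$ is the almost surely finite variable $I(X)=-\log f(X)$. The \emph{differential entropy} of $X$ is $h(X)=\E[I(X)]$ whenever this mean exists in $[-\infty,\infty]$.
\end{definition}

For $c>0$ we have $I(cX)=I(X)+\log c$, and hence $h(cX)=h(X)+\log c$.

\begin{lemma}\label{lem:tail}
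Let $X$ be infinitely divisible with a density $f$, and let $0<r\leq\min\{1,\alpha\}$. If $|\Psi_X(\xi)|\leq K(|\xi|^r+|\xi|^\alpha)$ for all $\xi\in\R$, then
\[
\P\big(I(X)\geq u\big)\leq K'e^{-ru/2}\qquad\text{for all }u\geq0,
\]
where $K'$ depends only on $K$, $r$, and $\alpha$.
\end{lemma}

\begin{proof}
Let $\delta=e^{-u/2}\leq1$, let $Z$ be standard Gaussian, and set $k(x)=\E[e^{i\delta Zx}]=e^{-\delta^2x^2/2}$. Since $0\leq k\leq1$ and $f=kf+(1-k)f$, we have
\[
f\,\mathbf 1_{\{f\leq\delta^2\}}\leq\delta^2k+(1-k)f.
\]
Integrate over $\R$, using Fubini's theorem and then $|1-e^z|\leq|z|$ for $\Re z\leq0$:
\[
\P\big(I(X)\geq u\big)\leq\sqrt{2\pi}\,\delta+\E\big[1-\Phi_X(\delta Z)\big]\leq\sqrt{2\pi}\,\delta+\E|\Psi_X(\delta Z)|.
\]
The right-hand side is at most $K'\delta^r$ with $K'=\sqrt{2\pi}+K\,\E[|Z|^r+|Z|^\alpha]$.
\end{proof}

\section{Small-Time Behavior of the Entropy}\label{sec:small}

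\subsection{The Local Scaling Limit}

\begin{definition}[\cite{FFH,FU}]
A Lévy process $L$ is \emph{locally self-similar} of order $H\in\R$ if, as $t\to0^+$, the processes $(t^{-H}L_{ts})_{s\geq0}$ converge in law to a process $Y$ that is not identically zero. It is \emph{LSS} if, in addition, $Y$ is symmetric.
\end{definition}

Convergence of the finite-dimensional distributions is all that we require here.

\begin{proposition}\label{prop:scaling}
Let $L$ be LSS of order $H$ with limit $Y$. Then $\beta>0$, $H=1/\beta$, and there is $\gamma>0$ such that $Y_1$ has exponent $-\gamma|\xi|^\beta$ and $\Psi(\xi)\sim-\gamma|\xi|^\beta$ as $|\xi|\to\infty$.
\end{proposition}

\begin{proof}
By (F1), $t\Psi(t^{-H}\xi)$ converges to the exponent $\psi(\xi)$ of $Y_1$, and $Y_s$ has exponent $s\psi$. Thus $\psi\not\equiv0$, and $\psi$ is real and even by symmetry. We have $H>0$, since otherwise $t^{-H}\xi$ would stay bounded and $\psi$ would vanish. For $\xi>0$, the substitution $u=t^{-H}\xi$ gives
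\[
\lim_{u\to\infty}\frac{\Psi(u)}{u^{1/H}}=\frac{\psi(\xi)}{\xi^{1/H}}.
\]
The left-hand side does not depend on $\xi$; call it $-\gamma$. Then $\gamma>0$ because $\psi\leq0$ and $\psi\not\equiv0$. Negative arguments follow by conjugation, and $\beta=1/H$ by the definition of $\beta$.
\end{proof}

\subsection{The Limit Theorem for LSS Processes}

\begin{theorem}[{\cite[Theorem 4.3]{FFH}}]\label{thm:main}
Let $L$ be an LSS Lévy process with Blumenthal--Getoor index $\beta$, and assume that $\E|L_1|^p<\infty$ for some $p>0$. Then $L_t$ has finite differential entropy for every $t>0$, and
\[
h(L_t)=\frac1\beta\log t+h(Y_\beta)+o(1),\qquad t\to0^+,
\]
where $Y_\beta$ is the symmetric $\beta$-stable limit in law of $t^{-1/\beta}L_t$.
\end{theorem}

\begin{proof}
Fix $T\geq1$ and $0<r<\min\{1,p,\beta\}$. The variable $X_t=t^{-1/\beta}L_t$ has exponent $\Psi_t(\xi)=t\Psi(t^{-1/\beta}\xi)$. With $\gamma$ as in Proposition~\ref{prop:scaling}, there is a constant $C$ such that
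\begin{equation}\label{eq:key}
\big|\Psi_t(\xi)+\gamma|\xi|^\beta\big|\leq\frac\gamma2|\xi|^\beta+C|\xi|^r,\qquad\xi\in\R,\quad0<t\leq T.
\end{equation}
Indeed, for $t=1$ this holds near infinity by Proposition~\ref{prop:scaling}, near zero by Lemma~\ref{lem:origin}, and in between by continuity. Replacing $\xi$ by $t^{-1/\beta}\xi$ and multiplying by $t$ gives the general case, with $C$ multiplied by $t^{1-r/\beta}\leq T^{1-r/\beta}$.

\smallskip\noindent\emph{Convergence in law.}
By \eqref{eq:key}, $|\Phi_{X_t}(\xi)|\leq\exp(C|\xi|^r-\frac\gamma2|\xi|^\beta)$, which is integrable since $r<\beta$. By (F2), the $X_t$ have densities $f_t$ bounded by a common constant $M$, and $Y_\beta$ has a continuous density $q$. By dominated convergence,
\[
\|f_t-q\|_\infty\leq\frac1{2\pi}\int_\R|\Phi_{X_t}(\xi)-\Phi_{Y_\beta}(\xi)|\rd\xi\longrightarrow0,\qquad t\to0^+.
\]
Hence $f_t(X_t)=q(X_t)+o(1)$ converges in law to $q(Y_\beta)$, which is almost surely positive. Taking logarithms, $I(X_t)$ converges in law to $I(Y_\beta)$.

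\smallskip\noindent\emph{Uniform integrability.}
We have $I(X_t)\geq-\log M$. By \eqref{eq:key}, $|\Psi_t(\xi)|\leq\frac{3\gamma}2|\xi|^\beta+C|\xi|^r$, so Lemma~\ref{lem:tail} gives $\P(I(X_t)\geq u)\leq K'e^{-ru/2}$ for all $u\geq0$ and $t\leq T$. The family $(I(X_t))_{0<t\leq T}$ is therefore uniformly integrable.

\smallskip
As $T$ is arbitrary, $h(L_t)=\frac1\beta\log t+h(X_t)$ is finite for every $t>0$. By (F3), $h(Y_\beta)$ is finite and $h(X_t)\to h(Y_\beta)$.
\end{proof}

\begin{remark}
Since the tails are uniformly exponential, every moment of $I(X_t)$ converges. In particular, the variance of $I(L_t)$ tends to that of $I(Y_\beta)$.
\end{remark}

\subsection{The Upper Bound for General Lévy Processes}

In~\cite{FFH}, the next result is deduced from Theorem~\ref{thm:main} by adding an independent stable process, and the case $\beta=2$ is handled by the entropy power inequality. Lemma~\ref{lem:tail} gives all cases at once.

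\begin{theorem}[{\cite[Theorem 4.5]{FFH}}]\label{thm:upper}
Let $L$ be a Lévy process with index $\beta\in[0,2]$ such that $L_t$ has a density for $t>0$ and $\E|L_1|^p<\infty$ for some $p>0$. Then, with $1/0=\infty$,
\[
\limsup_{t\to0^+}\frac{h(L_t)}{\log(1/t)}\leq-\frac1\beta.
\]
\end{theorem}

\begin{proof}
Let $\alpha>\beta$ and $r=\min\{1,p,\alpha\}$. By Lemma~\ref{lem:origin}, continuity, and the definition of $\beta$, we have $|\Psi(\xi)|\leq K(|\xi|^r+|\xi|^\alpha)$ on $\R$ for some $K$. For $t\leq1$, the exponent $t\Psi(t^{-1/\alpha}\xi)$ of $t^{-1/\alpha}L_t$ obeys the same bound. By Lemma~\ref{lem:tail}, the positive part of $I(t^{-1/\alpha}L_t)$ has mean at most $2K'/r$. So $h(L_t)$ exists in $[-\infty,\infty)$ and $h(L_t)\leq\frac1\alpha\log t+2K'/r$. Divide by $\log(1/t)$, let $t\to0^+$, and then let $\alpha$ decrease to $\beta$.
\end{proof}

\section{Extensions and Examples}\label{sec:ext}

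\subsection{Skewed Limits}

\begin{proposition}\label{prop:skew}
Let $L$ be locally self-similar with limit $Y$, where $Y_1$ is not almost surely constant, and assume that $\E|L_1|^p<\infty$ for some $p>0$. Then $\beta>0$, and the conclusion of Theorem~\ref{thm:main} holds with $Y_1$ in place of $Y_\beta$.
\end{proposition}

\begin{proof}
Without symmetry, the proof of Proposition~\ref{prop:scaling} gives $H>0$ and $\kappa\in\mathbb C$ such that $\psi(\xi)=-\kappa\xi^{1/H}$ for $\xi>0$, and $\Psi(\xi)-\psi(\xi)=o(|\xi|^{1/H})$ as $|\xi|\to\infty$. We have $\gamma:=\Re\kappa>0$, since otherwise $|\Phi_{Y_1}|\equiv1$ and $Y_1$ would be constant. Hence $\beta=1/H$ and
\[
\Re\psi(\xi)=-\gamma|\xi|^\beta,\qquad|\psi(\xi)|=|\kappa||\xi|^\beta,\qquad t\psi(t^{-1/\beta}\xi)=\psi(\xi).
\]
So \eqref{eq:key} holds, for the same reasons, with left-hand side $|\Psi_t(\xi)-\psi(\xi)|$. The rest of the proof is unchanged, except that $\frac{3\gamma}2$ becomes $|\kappa|+\frac\gamma2$.
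\end{proof}

\subsection{Processes without Moments}

The following result is proved in Appendix~\ref{app:moment}, by applying Theorem~\ref{thm:main} to the process with its large jumps removed.

\begin{proposition}\label{prop:sharp}
Let $L$ be an LSS Lévy process. Then $h(L_t)$ exists in $(-\infty,\infty]$ for all $t>0$, and \eqref{eq:main} holds if and only if $h(L_s)<\infty$ for some $s>0$. In particular, it holds whenever the discrete entropy $\ent(\lfloor L_1\rfloor)$ is finite, that is, whenever $L$ has finite entropy in the sense of~\cite{FFH}.
\end{proposition}

\begin{example}
Let $L$ be the sum of a standard Wiener process and an independent compound Poisson process whose jump density is proportional to $x^{-1}(\log x)^{-3}$ on $[e,\infty)$. Then $L$ is LSS with $\beta=2$, and $L_1$ has no finite moment of positive order. However, $\E\log(1+|L_1|)<\infty$, so $h(L_1)<\infty$ by Gibbs' inequality with the Cauchy density. Therefore $h(L_t)=\frac12\log(2\pi et)+o(1)$.
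\end{example}

\section{Discussion and Conclusion}\label{sec:discuss}

\subsection{Comparison of the Two Proofs}

Both proofs identify the scaling limit and use Fourier inversion. After that point, the proof in~\cite{FFH} needs the following ingredients:
\begin{itemize}
\item a uniform fractional moment estimate, derived from the moment criterion for Lévy measures, a resulting bound on $\Psi$, and an integral formula for fractional moments;
\item Scheffé's lemma;
\item the continuity theorem of~\cite{GGA}, which itself rests on a comparison with generalized Gaussian densities and an entropy bound for the normalized difference of two densities.
\end{itemize}
Here they are replaced by Lemmas~\ref{lem:origin} and~\ref{lem:tail}, each a few lines long, and by (F3). The proofs of Theorems~\ref{thm:main} and~\ref{thm:upper} use no Lévy measure, no sector condition, and no information-theoretic inequality.

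\subsection{Open Directions}

\noindent\emph{Rates.} The theorem of~\cite{GGA} comes with a modulus of continuity, whereas (F3) is qualitative. We have not studied the error term in \eqref{eq:main}.

\medskip\noindent\emph{Processes without a scaling limit.} Lemma~\ref{lem:tail} needs no limit law, but it bounds the entropy only from above. It does not settle the questions of~\cite[Section 6.2]{FFH} on the exact behavior of $h(L_t)$ when $L$ is not locally self-similar, and in particular when $\beta=0$.

\appendix

\section{Deferred Proof from Section~\ref{sec:ext}}\label{app:moment}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\eta(x)=-x\log x$, with $\eta(0)=0$. This function is concave and subadditive on $[0,\infty)$, and increasing on $[0,1/e]$. For an integrable function $g$ with $0\leq g\leq M$, the integral $J(g)=\int_\R\eta(g)$ exists in $(-\infty,\infty]$, because $\eta(g)\geq-g\log M$. For every probability measure $\mu$,
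\begin{equation}\label{eq:jensen}
J(g)\leq J(g*\mu).
\end{equation}
To see this, apply Jensen's inequality and Tonelli's theorem to $\eta(x)+x\log M$, which is concave and non-negative on $[0,M]$, and note that $\int g*\mu=\int g$.

By Proposition~\ref{prop:scaling}, $e^{t\Psi}$ is integrable for all $t>0$. So $L_t$ has a bounded continuous density $\rho_t$, and $h(L_t)=J(\rho_t)$ exists in $(-\infty,\infty]$. Clearly \eqref{eq:main} forces $h(L_t)<\infty$ for small $t$. Jensen's inequality on each interval $[j,j+1)$ gives $h(L_1)\leq\ent(\lfloor L_1\rfloor)$. It remains to prove \eqref{eq:main} when $h(L_s)<\infty$ for some $s>0$.

By the Lévy--Khintchine formula, we may write $L=S+P$ with independent Lévy processes $S$ and $P$, where $P$ is compound Poisson of rate $\lambda\geq0$ and the jumps of $S$ are bounded by $1$. A Lévy process with bounded jumps has moments of all orders~\cite[Theorem 25.3]{Sato}. The probability that $P$ vanishes on $[0,t]$ tends to $1$ as $t\to0^+$, so $S$ is LSS with the same order and limit as $L$, and hence the same index. By Theorem~\ref{thm:main}, $S$ satisfies \eqref{eq:main}. It suffices to show that $h(L_t)-h(S_t)\to0$.

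Let $\sigma_t$ be the (bounded) density of $S_t$. Then $\rho_t$ is the convolution of $\sigma_t$ with the law of $P_t$. Thus $\rho_t=e^{-\lambda t}\sigma_t+g_t$, where $g_t\geq0$ and $\int g_t=1-e^{-\lambda t}\leq\lambda t$. By \eqref{eq:jensen} and the subadditivity of $\eta$,
\[
h(S_t)\leq h(L_t)\leq e^{-\lambda t}\big(h(S_t)+\lambda t\big)+J(g_t)=h(S_t)+o(1)+J(g_t),
\]
where the last step uses $h(S_t)=O(\log(1/t))$.

Let $\varepsilon_t=\lambda t\|\rho_{s/2}\|_\infty$, and take $t\leq s/2$ so small that $\varepsilon_t\leq1/e$. Since $g_t\leq\rho_t$ and $\|\rho_{s-t}\|_\infty\leq\|\rho_{s/2}\|_\infty$, we have $g_t*\rho_{s-t}\leq\min\{\rho_s,\varepsilon_t\}$. By \eqref{eq:jensen} again,
\[
J(g_t)\leq J(g_t*\rho_{s-t})\leq\int_\R\eta\big(\min\{\rho_s(x),\varepsilon_t\}\big)\rd x.
\]
The integrand is non-negative, tends to $0$ pointwise, and is at most $\eta(\min\{\rho_s,1/e\})\leq|\eta(\rho_s)|+\rho_s$. This bound is integrable because $h(L_s)$ is finite. Dominated convergence gives $\limsup_{t\to0^+}J(g_t)\leq0$, which completes the proof.
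\end{proof}

\end{document}
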